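\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{problem}[proposition]{Problem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{assumption}[proposition]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Horospherical $p$-Christoffel-Minkowski problem]{The horospherical $p$-Christoffel-Minkowski problem without the full rank theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence theorem of Luo and Wei for the even horospherical $p$-Christoffel-Minkowski problem in $\mathbb{H}^{n+1}$. One inequality, taken at a maximum of the largest principal curvature, yields the $C^2$ estimate, the uniform $h$-convexity and the uniqueness needed to start the degree argument. No full rank theorem is used.

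For $0\le p\le 2k$ our hypotheses are exactly those of Luo and Wei. For $p>2k$ their statement is false as printed. We give counterexamples, prove a corrected statement, and show that under their convexity condition the problem is solvable if and only if it has a subsolution.
\end{abstract}

\maketitle

\section{Introduction}

Let $g_0$ be the round metric of $\Sn$ and $D$ its connection. For smooth data, prescribing Lutwak's $k$-th $p$-area measure \cite{Lut} of a convex body in $\mathbb{R}^{n+1}$ amounts to solving
\[
\sigma_k(D^2u+ug_0)=u^{p-1}f,\qquad D^2u+ug_0>0 .
\]
When $k<n$, ellipticity does not prevent $D^2u+ug_0$ from losing rank along a deformation. Guan-Ma \cite{GM} for $p=1$, and then Hu-Ma-Shen \cite{HMS} and Guan-Xia \cite{GX} for $p>1$, excluded this by a full rank theorem, under a convexity condition on $f$.

A hyperbolic version of the problem was formulated by Li-Xu \cite{LX}, following Espinar-G\'alvez-Mira \cite{EGM} and Andrews-Chen-Wei \cite{ACW}. For a smooth positive function $\varphi$ on $\Sn$, put
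\[
A[\varphi]=D^2\varphi-\frac{|D\varphi|^2}{2\varphi}g_0+\frac12\Big(\varphi-\frac1\varphi\Big)g_0 .
\]
We call $\varphi$ \emph{uniformly $h$-convex} if $A[\varphi]>0$. In that case $\log\varphi$ is the horospherical support function of a closed hypersurface in $\mathbb{H}^{n+1}$ with principal curvatures $\kappa_i>1$. In the normalization of Luo-Wei \cite{LW}, the problem reads as follows.

\begin{problem}
Let $n\ge2$, $1\le k\le n-1$ and $p\ge0$. For which smooth positive $f$ is there a uniformly $h$-convex solution of
\begin{equation}\label{equa}
\sigma_k(A[\varphi])=\varphi^{p-k}f\qquad\text{on }\Sn\,?
\end{equation}
\end{problem}

Throughout the paper $n,k,p$ lie in these ranges, $C_n^k=\binom nk$, and
\[
q=\frac pk,\qquad \eta=\Big(\frac{f}{C_n^k}\Big)^{-1/k},\qquad m=\max_{\Sn}\frac1\eta,\qquad w=\eta^{1/q}\quad(\text{if }q\ge1).
\]
For $p>2k$ we also put $\gamma_p=C_n^k\,k^k(p-2k)^{\frac{p-2k}{2}}p^{-\frac p2}$. Differentiation shows that
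\begin{equation}\label{gamma}
\Big(\frac{\gamma_p}{C_n^k}\Big)^{1/k}=\max_{s>0}\frac{s^2-1}{2s^q},\qquad\text{attained at } s^2=\frac q{q-2}.
\end{equation}

\begin{assumption}\label{assum}
According to the value of $q$, the function $f$ satisfies:
\begin{enumerate}
\item for $q=0$: \ $D^2\eta+\big(\frac{\eta}{2+8m}-|D\eta|\big)g_0\ge0$;
\item for $0<q\le\frac12$: \ $D^2\eta+\big(q^2\eta-(1+2q)|D\eta|\big)g_0\ge0$;
\item for $\frac12<q<1$: \ $D^2\eta+\big(\frac q2\eta-\frac{(3-2q)^2}{q(2q-1)}\frac{|D\eta|^2}{2\eta}\big)g_0\ge0$;
\item for $1\le q<2$: \ $D^2w+\big(\frac w2-\frac{|Dw|^2}{2w}\big)g_0\ge0$;
\item for $q=2$: \ the inequality in \textup{(4)}, and $\max f<2^{-k}C_n^k$;
\item for $q>2$: \ $D^2w+\big(\frac wq-\frac{|Dw|^2}{2w}\big)g_0\ge0$, and $\max f\le\gamma_p$.
\end{enumerate}
\end{assumption}

A function on $\Sn$ is \emph{even} if it is invariant under $x\mapsto-x$.

\begin{theorem}\label{Main}
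If $f$ is smooth, positive and even and satisfies Assumption \ref{assum}, then \eqref{equa} has a smooth, even, uniformly $h$-convex solution $\varphi>1$.
\end{theorem}

In cases (1)--(5) this is precisely \cite[Theorem 1.4]{LW}; we refer to the arXiv version of November 2024. Case (6) is stated there for $k\ge2$ with $\min f\le\gamma_p$ in place of $\max f\le\gamma_p$. We do not prove that statement, because it is false. The next theorem shows this, and determines when its conclusion does hold. By a \emph{subsolution} we mean a uniformly $h$-convex $\bar\varphi$ with $\sigma_k(A[\bar\varphi])\ge\bar\varphi^{p-k}f$.

\begin{theorem}\label{Super}
Let $p>2k$, and consider smooth positive even functions $f$ that satisfy the differential inequality in Assumption \ref{assum}\textup{(6)}.
\begin{enumerate}
\item[(i)] Equation \eqref{equa} has an even, uniformly $h$-convex solution if and only if it has a subsolution.
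\item[(ii)] There are such $f$ with $\min f<\gamma_p$ for which \eqref{equa} has no even, uniformly $h$-convex solution.
\end{enumerate}
\end{theorem}

\begin{remark}
Li-Xu \cite[Theorem 7.3]{LX} used a flow to solve \eqref{equa} for $p>0$ up to an unknown constant factor in $f$. Chen \cite{Chen2} treated $k=1$, $p=0$. Hu-Li-Xu \cite{HLX} obtained Theorem \ref{Main} with somewhat stronger forms of (1) and (2), and with $\max f<\gamma_p$ in (6). Theorem \ref{Main} includes the endpoint $\max f=\gamma_p$.
\end{remark}

Besides bounds for $\varphi$ and $D\varphi$, the proof in \cite{LW} has three ingredients. These are a $C^2$ estimate, a full rank theorem, and the classification of solutions for constant $f$ from \cite[Theorem 8.1]{LX}. The full rank theorem is proved in \cite{LW} by the viscosity method of Bryan-Ivaki-Scheuer \cite{BIS1}, and in \cite{HLX} by a deformation lemma. Recently Liu-Xu-Zhou \cite{LXZ} proved a general constant rank theorem for $A[\varphi]$ with the test function of Bian-Guan \cite{BG}, using that $\varphi^{-1}A[\varphi]$ is Codazzi for the metric $\varphi^{-2}g_0$.

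We replace all three ingredients by the single inequality \eqref{key}. We work on the hypersurface, where the second fundamental form is Codazzi, and evaluate the Simons identity where the largest principal curvature is maximal. The identity contains a strictly favorable term, whose counterpart $\varphi^{-1}\sigma_k^{ii}A_{ii}^2$ is discarded in \cite{LW}. Keeping this term gives a positive lower bound for $A[\varphi]$ directly, so that degenerate solutions never have to be considered. The upper bound then follows from the equation. Finally, we deform to the case $p=0$ with constant $f$, where the same inequality gives uniqueness.

Several ideas are borrowed. The uniqueness argument is Hilbert's proof of Liebmann's theorem. Estimating the curvature directly under a convexity condition on the data has Euclidean precedents in \cite{STW,BIS2}, and its closest hyperbolic precedent is the pinching estimate for the flow in \cite[Proposition 7.1]{LX}. Lemma \ref{lc0} is essentially \cite[Lemmas 7.2 and 7.3]{LX}. The quantity $Q$ of Lemma \ref{lQ} occurs in \cite[\S4]{LW}, and our proof of that lemma condenses the case analysis given there. A degree computation at $p=0$ like ours appears in \cite{Chen1}. All of these steps are proved below. Apart from textbook facts, we quote only the Evans-Krylov and Schauder estimates and Y.\,Y.~Li's degree.

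Section \ref{sec2} fixes notation and recalls the geometry. Section \ref{sec3} treats the lower order terms, and Section \ref{sec4} proves the curvature estimate. Theorems \ref{Main} and \ref{Super} are proved in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

\subsection{The elementary symmetric functions}
For $\mu_1,\dots,\mu_n>0$ write $\cR_i=1/\mu_i$, and let $\sigma_j(\cR|i)$ be $\sigma_j(\cR)$ with $\cR_i$ replaced by $0$. Define
\[
G(\mu)=\Big(\frac{\sigma_k(\cR)}{C_n^k}\Big)^{-1/k},\qquad
\theta_i=\frac{\mu_i}{G}\frac{\partial G}{\partial\mu_i}=\frac{\cR_i\,\sigma_{k-1}(\cR|i)}{k\,\sigma_k(\cR)}>0 .
\]

\begin{lemma}\label{lG}
The function $G$ is concave, also as a function of a positive definite matrix with eigenvalues $\mu_i$. If $\cR_1\le\dots\le\cR_n$, then
\[
\cR_1\le 1/G\le\cR_n,\qquad \sum_i\theta_i=1,\qquad \theta_n\ge1/n .
\]
\end{lemma}

\begin{proof}
$G$ is the power mean with exponent $-k$ of the geometric means $(\mu_{i_1}\cdots\mu_{i_k})^{1/k}$, $i_1<\dots<i_k$. Both means are increasing and concave, so $G$ is concave and lies between $\min\mu_i$ and $\max\mu_i$. A symmetric concave function of the eigenvalues is a concave function of the matrix \cite{Dav}. Homogeneity gives $\sum\theta_i=1$. Finally, $k\theta_i=1-\sigma_k(\cR|i)/\sigma_k(\cR)$ is largest for $i=n$.
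\end{proof}

\subsection{Horospherically convex hypersurfaces}
We recall the construction of \cite[\S5]{ACW}. View $\mathbb{H}^{n+1}$ as the upper unit hyperboloid in $\mathbb{R}^{n+1,1}$, with product $\langle(y,s),(y',s')\rangle=y\cdot y'-ss'$. Let $\varphi$ be uniformly $h$-convex, and set
\[
\xi=\frac{D\varphi}{\varphi},\qquad \psi=\frac{|D\varphi|^2+\varphi^2+1}{2\varphi},
\]
\begin{equation}\label{X}
X=\psi\,(x,1)-(D\varphi+\varphi x,0),\qquad N=\frac1\varphi(x,1),\qquad \nu=X-N .
\end{equation}
Then $\langle X,X\rangle=\langle X,N\rangle=-1$ and $\langle N,N\rangle=0$. Let $\{e_i\}$ be a $g_0$-orthonormal frame. The vectors $E_i=(e_i,0)-\xi_i(x,1)$ are orthonormal, and orthogonal to $X$ and $N$. Since $A=A[\varphi]=D^2\varphi+(\varphi-\psi)g_0$, differentiating $2\varphi\psi=|D\varphi|^2+\varphi^2+1$ gives $\psi_i=\sum_jA_{ij}\xi_j$. Hence
\begin{equation}\label{dX}
D_iX=-\sum_jA_{ij}E_j,\qquad D_iN=\frac1\varphi E_i .
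\end{equation}
Thus $X:\Sn\to\mathbb{H}^{n+1}$ is an immersion with unit normal $\nu$. Let $g$, $\nabla$ and $h$ be its induced metric, connection and second fundamental form, and put $S=h-g$. In a $g$-orthonormal frame, the Gauss and Weingarten formulas are
\begin{equation}\label{GW}
\nabla_i\nabla_jX=g_{ij}X-h_{ij}\nu,\qquad \nabla_iN=-\sum_jS_{ij}\nabla_jX .
\end{equation}
Comparing with \eqref{dX}, we see that $S$ has the positive eigenvalues $\mu_i=\kappa_i-1=1/\cR_i$, where the $\cR_i$ are the eigenvalues of $\varphi A[\varphi]$ with respect to $g_0$. Equation \eqref{equa} therefore says
\begin{equation}\label{equaG}
G(\mu)=\eta\,\varphi^{-q}.
\end{equation}
The tensor $S$ is Codazzi. In an orthonormal frame of principal directions, the Ricci identity and the Gauss equation give the Simons identity
\begin{equation}\label{Simons}
\nabla_i\nabla_iS_{11}-\nabla_1\nabla_1S_{ii}=(\kappa_1\kappa_i-1)(\kappa_1-\kappa_i).
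\end{equation}

\subsection{Degree theory}
We use the following consequence of the homotopy invariance of the degree in \cite[\S2]{Li}, and of the fact that a nondegenerate zero has degree $\pm1$. Fix $\alpha\in(0,1)$.

\begin{proposition}[\cite{Li}]\label{degree}
Let $\Sigma$ be a closed Riemannian manifold and $\cO\subset C^{4,\alpha}(\Sigma)$ a bounded open set. Let $\cL_t(u)=L(t,x,u,Du,D^2u)$, $0\le t\le1$, with $L$ smooth, be uniformly elliptic on $\overline\cO$ and have no zero on $\partial\cO$. Suppose that $\cL_0$ has exactly one zero in $\cO$, and that its linearization there is an isomorphism $C^{4,\alpha}\to C^{2,\alpha}$. Then $\cL_1$ has a zero in $\cO$.
\end{proposition}

\section{A priori estimates}\label{sec3}

The $C^0$ and $C^1$ estimates do not use the equation.

\begin{lemma}\label{lc0}
If $\varphi$ is even and uniformly $h$-convex, then
\[
\varphi>1,\qquad |D\varphi|\le\varphi,\qquad \varphi^2\le4(\min\varphi)^2-2 .
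\]
\end{lemma}

\begin{proof}
Fix $z\in\Sn$, and let $x$ be a maximum point of the positive function $v=-\langle X,(z,1)\rangle$. At $x$ the null vector $(z,1)$ is orthogonal to $dX$. So $(z,1)=v(X\pm\nu)$, and $\nabla^2v=v(g\pm h)$ by \eqref{GW}. As $g+h>0$, the sign is minus. Then $(z,1)=vN$, that is, $x=z$ and $v(x)=\varphi(z)$. Hence $-\langle X,(z,1)\rangle\le\varphi(z)$ everywhere. Averaging this over $z$ and $-z$ gives
\[
\psi\le\min\varphi\qquad\text{on }\Sn .
\]
In particular $\psi\le\varphi$, which means $|D\varphi|^2\le\varphi^2-1$. Also $\varphi+\varphi^{-1}\le2\min\varphi$, and squaring gives the third claim. At a maximum of $\varphi$ we have $0<2\varphi A[\varphi]\le(\varphi^2-1)g_0$. So $\varphi>1$ there, and $2\min\varphi\ge\varphi+\varphi^{-1}>2$.
\end{proof}

For the rest of this section and in Section \ref{sec4}, we assume that $f$ satisfies the differential inequality in Assumption \ref{assum}. We fix constants $c>0$ and $b>1$, with $b^2=1+2m$ if $p=0$, and embed \eqref{equaG} in the family
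\begin{equation}\label{equat}
G(\mu)=\Psi_t:=(1-t)c+t\,\eta\,\varphi^{-q},\qquad 0\le t\le1 .
\end{equation}
A solution of \eqref{equat} is called \emph{admissible} if it is smooth, even, uniformly $h$-convex and $\min\varphi\le b$. The letter $C$ denotes positive constants depending only on $n,k,p,f,b,c,\alpha$. By Lemma \ref{lc0}, admissible solutions satisfy
\begin{equation}\label{c01}
1<\varphi^2\le4b^2-2,\qquad|\xi|\le1,\qquad C^{-1}\le\Psi_t\le C .
\end{equation}

The differential inequality for $f$ enters only through the next lemma.

\begin{lemma}\label{lQ}
For an admissible solution, at every point and for every $g_0$-unit vector $e_1$,
\[
Q:=\eta_{11}-\big(\xi+2(q-1)\xi_1e_1\big)\cdot D\eta+\Big(q(q-1)\xi_1^2+\frac q2(1+|\xi|^2)+\frac{2-q}{2\varphi^2}\Big)\eta\ \ge0 .
\]
Here $\xi_1=\xi\cdot e_1$ and $\eta_{11}=D^2\eta(e_1,e_1)$.
\end{lemma}

\begin{proof}
Let $0\le q<1$. Since $|2q-1|\le1$, we have $|\xi+2(q-1)\xi_1e_1|\le|\xi|$. Together with $\xi_1^2\le|\xi|^2$, this gives
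\[
Q\ge\eta_{11}-|\xi||D\eta|+\Big(q\big(q-\tfrac12\big)|\xi|^2+\frac q2+\frac{2-q}{2\varphi^2}\Big)\eta .
\]
If $q=0$, use $|\xi|\le1$ and $\varphi^2\le4b^2-2=2+8m$. If $0<q\le\frac12$, use $|\xi|\le1$. If $\frac12<q<1$, minimize over $|\xi|$. The resulting lower bounds for $Q$ are, respectively,
\[
\eta_{11}-|D\eta|+\frac{\eta}{2+8m},\qquad
\eta_{11}-|D\eta|+q^2\eta,\qquad
\eta_{11}-\frac{|D\eta|^2}{2q(2q-1)\eta}+\frac q2\eta .
\]
They are nonnegative by (1), (2) and (3).

Let $q\ge1$. Substituting $\eta=w^q$ and writing $\omega=Dw/w$, we find
\[
\frac{Q}{q\eta}=\frac{w_{11}}w-\frac{|\omega|^2}2+(q-1)(\xi_1-\omega_1)^2+\frac{|\xi-\omega|^2}2+\Big(\frac12+\frac{2-q}{2q\varphi^2}\Big).
\]
Since $\varphi>1$, the last bracket is at least $\min\{\frac12,\frac1q\}$. So $Q\ge0$ by (4), (5) or (6).
\end{proof}

\section{The curvature estimate}\label{sec4}

\begin{theorem}\label{curv}
Every admissible solution of \eqref{equat} satisfies
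\[
C^{-1}g_0\le\varphi A[\varphi]\le Cg_0,\qquad \|\varphi\|_{C^{4,\alpha}}\le C .
\]
If $t=0$, then $\varphi$ is the constant $\varphi_0=(1+2/c)^{1/2}$.
\end{theorem}

\begin{proof}
Order the radii as $\cR_1\le\dots\le\cR_n$. Let $x_0$ be a minimum point of $\cR_1$, that is, a maximum point of $\mu_1$. At $x_0$ choose a $g_0$-orthonormal basis $\{e_i\}$ with $\varphi A_{ij}=\cR_i\delta_{ij}$. Components of $\xi$ and of derivatives of $\eta$ refer to this basis. Indices on $\nabla$ and $S$ refer to the $g$-orthonormal basis $\tau_i=e_i/A_{ii}$, for which $\nabla_iX=-E_i$.

\medskip
\textbf{Step 1. The key inequality.} We claim that at $x_0$
\begin{equation}\label{key}
\sum_i\theta_i\,(1+\cR_1+\cR_i)\Big(1-\frac{\cR_1}{\cR_i}\Big)\le\frac{t\eta\varphi^{-q}}{\Psi_t}\,(1+q\cR_1).
\end{equation}
Extend $\tau_1$ by parallel transport along $g$-geodesics from $x_0$. Then $S(\tau_1,\tau_1)$ has a local maximum at $x_0$, whatever the multiplicity of $\mu_1$. So $\nabla_iS_{11}=0$ and $\nabla_i\nabla_iS_{11}\le0$ there. Differentiating \eqref{equat} twice, and using the concavity of $G$ and then \eqref{Simons}, we get
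\[
\nabla_1\nabla_1\Psi_t\le\sum_i\frac{\partial G}{\partial\mu_i}\nabla_1\nabla_1S_{ii}\le-\sum_i\frac{\partial G}{\partial\mu_i}(\kappa_1\kappa_i-1)(\kappa_1-\kappa_i).
\]
Now $\kappa_1\kappa_i-1=\mu_1\mu_i(1+\cR_1+\cR_i)$ and $\kappa_1-\kappa_i=\mu_1(1-\cR_1/\cR_i)$. Therefore
\begin{equation}\label{left}
\Psi_t\sum_i\theta_i\,(1+\cR_1+\cR_i)\Big(1-\frac{\cR_1}{\cR_i}\Big)\le-t\,\cR_1^2\,\nabla_1\nabla_1(\eta\varphi^{-q}).
\end{equation}

To compute the right side, write $\eta\varphi^{-q}=H(y)$. Here $y=x/\varphi$ is the $\mathbb{R}^{n+1}$-component of $N$, and $H$ is the $q$-homogeneous extension of $\eta$ to $\mathbb{R}^{n+1}\setminus\{0\}$. By \eqref{GW} and the Codazzi equation $\nabla_1S_{1j}=\nabla_jS_{11}=0$, we have at $x_0$
\[
\nabla_1N=\mu_1E_1,\qquad\nabla_1\nabla_1N=-\mu_1(X-\kappa_1\nu)=\mu_1^2\nu-\mu_1N .
\]
Taking $\mathbb{R}^{n+1}$-components and using \eqref{X},
\[
\cR_1\nabla_1y=e_1-\xi_1x,\qquad
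\cR_1^2\nabla_1\nabla_1y=\frac\varphi2\big(|\xi|^2-1-\varphi^{-2}\big)x-\varphi\xi-\cR_1y .
\]
By homogeneity, the Euclidean derivatives of $H$ at $y$ are $\bar DH=\varphi^{1-q}(D\eta+q\eta x)$ and
\[
\bar D^2H(e_1-\xi_1x,e_1-\xi_1x)=\varphi^{2-q}\big(\eta_{11}+q\eta-2(q-1)\xi_1\eta_1+q(q-1)\xi_1^2\eta\big).
\]
The chain rule now gives
\[
\cR_1^2\,\nabla_1\nabla_1(\eta\varphi^{-q})=\varphi^{2-q}Q-(1+q\cR_1)\,\eta\varphi^{-q}.
\]
Since $Q\ge0$ by Lemma \ref{lQ}, \eqref{left} implies \eqref{key}.

\medskip
\textbf{Step 2. The bounds.} The right side of \eqref{key} is at most $1+q\cR_1$. The left side equals $1+\sum_i\theta_i\cR_i-\cR_1(1+\cR_1)\sum_i\theta_i/\cR_i$. As $\theta_n\ge1/n$, we obtain at $x_0$
\begin{equation}\label{key2}
\frac{\cR_n}{n}\le q\cR_1+(1+\cR_1)\,\cR_1\sum_i\frac{\theta_i}{\cR_i}.
\end{equation}
By Lemma \ref{lG} and \eqref{c01}, we have $\cR_1\le C$, $\cR_n\ge C^{-1}$ and $C^{-1}\le\sigma_k(\cR)\le C$. We use \eqref{key2} twice. First, $\cR_1\sum_i\theta_i/\cR_i\le1$, so $\cR_n(x_0)\le C$. It follows that at $x_0$
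\[
\sum_i\frac{\theta_i}{\cR_i}=\frac{\sum_i\sigma_{k-1}(\cR|i)}{k\,\sigma_k(\cR)}\le C .
\]
Then \eqref{key2} gives $\cR_n(x_0)\le C\cR_1(x_0)$, and so $\cR_1(x_0)\ge C^{-1}$.

By the choice of $x_0$, we have $\cR_1\ge C^{-1}$ on all of $\Sn$. Since $\cR_1^{k-1}\cR_n\le\sigma_k(\cR)\le C$, also $\cR_n\le C$ on $\Sn$. With \eqref{c01} this bounds $\|\varphi\|_{C^2}$. Moreover \eqref{equat}, written as $\sigma_k^{1/k}(\varphi A[\varphi])=(C_n^k)^{1/k}/\Psi_t$, is uniformly elliptic and concave in $D^2\varphi$. The Evans-Krylov and Schauder estimates \cite[Chapters 6 and 17]{GT} give the $C^{4,\alpha}$ bound.

\medskip
\textbf{Step 3. The case $t=0$.} The right side of \eqref{key} now vanishes, and every term on the left is nonnegative. So the radii at $x_0$ are all equal, and their value is $1/c$ by \eqref{equat}. Hence $\cR_i\ge1/c$ everywhere. Since $G(\mu)\equiv c$ and $G$ is strictly increasing, this forces $S=cg$. By \eqref{GW}, the vector $N+cX$ is constant. Its $\mathbb{R}^{n+1}$-component
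\[
\big(\varphi^{-1}+c\psi-c\varphi\big)x-cD\varphi
\]
is odd in $x$, so it vanishes. Thus $D\varphi=0$, and $\frac12(\varphi^2-1)=1/c$.
\end{proof}

\section{Proof of Theorems \ref{Main} and \ref{Super}}\label{sec5}

\begin{proof}[Proof of Theorem \ref{Main} and of Theorem \ref{Super}\textup{(i)}]
A constant $b>1$ is a subsolution exactly when $b^2-1\ge2mb^q$. Under Assumption \ref{assum} such a constant exists. If $q=0$, take $b^2=1+2m$. If $0<q\le2$, take $b$ large, noting that $2m<1$ when $q=2$. If $q>2$, take $b^2=q/(q-2)$ and use \eqref{gamma}. For Theorem \ref{Main} we set $\bar\varphi\equiv b$. In Theorem \ref{Super}(i) necessity is trivial, and for sufficiency we let $\bar\varphi$ be the given subsolution and $b=\max\bar\varphi$.

Let $\bar\mu_i$ be the reciprocals of the eigenvalues of $\bar\varphi A[\bar\varphi]$, so that $G(\bar\mu)\le\eta\bar\varphi^{-q}$. Fix $c>\max G(\bar\mu)$. At a maximum point of $\bar\varphi$ we have $0<1/\bar\mu_i\le\frac12(b^2-1)$. Hence $b>1$ and $c>2/(b^2-1)$, that is, $\varphi_0<b$.

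Regard even functions as functions on $\mathbb{RP}^n$, and define
\begin{gather*}
\cL_t(\varphi)=\sigma_k(\varphi A[\varphi])-C_n^k\,\Psi_t^{-k},\\
\cO=\Big\{\varphi\in C^{4,\alpha}(\mathbb{RP}^n):\ \varphi>\tfrac12,\ \ \varphi A[\varphi]>R^{-1}g_0,\ \ \|\varphi\|_{C^{4,\alpha}}<R,\ \ \min_{\Sn}(\varphi-\bar\varphi)<0\Big\}.
\end{gather*}
The set $\cO$ is bounded and open, and $\cL_t$ is uniformly elliptic on $\overline\cO$. A zero of $\cL_t$ in $\overline\cO$ is smooth by elliptic regularity, so it is an admissible solution of \eqref{equat}. By Lemma \ref{lc0} and Theorem \ref{curv}, we can fix $R$ so large that $\varphi_0\in\cO$ and that every such zero satisfies the first three inequalities in the definition of $\cO$.

Suppose that $\cL_t$ has a zero $\varphi\in\partial\cO$. Then $\min(\varphi-\bar\varphi)=0$. At a point where this minimum is attained, $\varphi=\bar\varphi$, $D\varphi=D\bar\varphi$ and $D^2\varphi\ge D^2\bar\varphi$. So $\varphi A[\varphi]\ge\bar\varphi A[\bar\varphi]$ there, and
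\[
(1-t)c+t\eta\bar\varphi^{-q}=G(\mu)\le G(\bar\mu).
\]
Since $c>G(\bar\mu)$ and $\eta\bar\varphi^{-q}\ge G(\bar\mu)$, this forces $t=1$. In that case $\varphi$ is the required solution.

We may therefore assume that no $\cL_t$ has a zero on $\partial\cO$. By Theorem \ref{curv}, the only zero of $\cL_0$ in $\cO$ is $\varphi_0$. The linearization of
\[
\varphi A[\varphi]=\varphi D^2\varphi+\tfrac12\big(\varphi^2-1-|D\varphi|^2\big)g_0
\]
at $\varphi_0$ is $v\mapsto\varphi_0(D^2v+vg_0)$. So that of $\cL_0$ is a positive multiple of $\Delta+n$. The kernel of $\Delta+n$ on $\Sn$ consists of the linear functions, which are odd. Hence this operator is invertible on $\mathbb{RP}^n$, and Proposition \ref{degree} gives a zero of $\cL_1$ in $\cO$. It is a smooth, even, uniformly $h$-convex solution of \eqref{equa}, and $\varphi>1$ by Lemma \ref{lc0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Super}\textup{(ii)}]
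Let $x^1$ be a coordinate function of $\mathbb{R}^{n+1}$, and put
\[
f=\gamma_p\Big(1+\varepsilon\big((x^1)^2-\delta\big)\Big)^k,\qquad 0<\delta<\frac{2^{1-q}}{n+1}.
\]
For small $\varepsilon>0$ this function is positive and even, and $\min f<\gamma_p$. It satisfies the differential inequality in (6), because that inequality is strict for constants.

Suppose that $\varphi$ is an even, uniformly $h$-convex solution. Maclaurin's inequality and \eqref{gamma} give
\[
\varphi^{q-1}\Big(\frac f{C_n^k}\Big)^{1/k}\le\frac{\operatorname{tr}A[\varphi]}n\le\frac{\Delta\varphi}n+\frac{\varphi^2-1}{2\varphi}\le\frac{\Delta\varphi}n+\varphi^{q-1}\Big(\frac{\gamma_p}{C_n^k}\Big)^{1/k}.
\]
Integrating over $\Sn$, we obtain $\int\varphi^{q-1}(x^1)^2\le\delta\int\varphi^{q-1}$. The mean value of $(x^1)^2$ is $1/(n+1)$, and $\max\varphi\le2\min\varphi$ by Lemma \ref{lc0}. Hence $1/(n+1)\le2^{q-1}\delta$, contrary to the choice of $\delta$.
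\end{proof}

\begin{remark}
For $p>2k$, the degree argument of \cite[\S5]{LW} starts at $f\equiv\gamma_p$ and $\varphi^2\equiv q/(q-2)$. The linearization of \eqref{equa} at this solution is a multiple of $\Delta$, so it annihilates the constants and is not invertible. This is where that argument breaks down. The deformation \eqref{equat} starts from the same nondegenerate problem for every $p$.
\end{remark}

\end{document}
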